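# Homology invariance and the stable homotopy category inside global spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the global spectra that do not distinguish between locally finite groups with the same homology in a range: they are the additive presheaves on truncated suspension spectra of π-finite spaces. This describes the homotopy category of spectra with finite homotopy groups, in any finite range, purely in terms of finite groups, restrictions, transfers, and group homology. As an application, the stable maps between two finite spectra are, up to profinite completion, exactly the morphisms of global Mackey functors between their $n$-th equivariant homotopy groups, for any single large $n$.

## 1. Introduction

An old aim of homotopy theory, going back to J. H. C. Whitehead [Wh], is to find algebraic invariants that lose no information. In the stable setting the best known proposal is Freyd's *generating hypothesis* [Fr]. It predicts that finite spectra embed fully faithfully into graded modules over the stable stems, and it remains open. Bohmann [Bo] formulated a version for a fixed finite group $G$. Ma, Shi, Xu, and Zhang [MSXZ] recently disproved it for every $G\neq1$, and found inequivalent finite $G$-spectra with isomorphic homotopy modules.

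Instead of fixing a group, one can use all finite groups at once. The equivariant homotopy groups $\pi_n^G(X)$ of a spectrum $X$ with trivial action form a *global functor* $\underline\pi_nX$. This consists of an abelian group for each finite $G$, with restrictions along all homomorphisms and transfers along injective ones. Global functors are the heart of the ∞-category $\mathrm{Sp}^{\mathrm{gl}}$ of *global spectra* [Sc1]. Cnossen, Lenz, and Linskens [CLL1] proved a universal property for the latter, which says that it is generated by restrictions and transfers subject to no further relations.

In this article we ask how much of ordinary stable homotopy theory this structure encodes. Up to completion, the answer is all of it. The stable homotopy category appears once a single group-theoretic relation is imposed.

### 1.1. Main results

*Homology invariance.* Fix $m\ge0$. Call a map a *homology $m$-equivalence* if it is bijective on $H_i(-;\mathbb Z)$ for $i\le m$ and surjective for $i=m+1$. A global spectrum $X$ can be evaluated on a locally finite group $\Gamma$ by taking the limit of its fixed points over the finite subgroups of $\Gamma$. We call $X$ *$m$-homological* if it inverts all homomorphisms of countable locally finite groups that are homology $m$-equivalences.

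Write $\mathcal T_m$ for the ∞-category of spectra of the form $\tau_{\le m}\Sigma^\infty_+Z$ with $Z$ a π-finite space.

**Theorem A** (Universal property of homology invariance, §4.4). *Restriction along $G\mapsto\tau_{\le m}\Sigma^\infty_+BG$ defines a fully faithful t-exact functor*
$$\rho\colon \mathrm{Fun}^\times(\mathcal T_m^{\mathrm{op}},\mathrm{Sp})\longrightarrow \mathrm{Sp}^{\mathrm{gl}}$$
*whose essential image consists of the $m$-homological global spectra.*

Put differently, a homology invariant global spectrum extends uniquely to all π-finite spaces and to all stable maps between their truncations. The source of $\rho$ is a presheaf category of the kind underlying synthetic spectra [Ps]. For $m=0$, the theorem identifies the constant global spectra with $H\mathbb Z$-modules.

*An algebraic model.* Let $\mathcal{GF}_m$ be the category of global functors $N$ for which
$$\Gamma\longmapsto\lim_{G\subset\Gamma}N(G)\qquad\text{and}\qquad\Gamma\longmapsto{\lim_{G\subset\Gamma}}^{\!1}\,N(G)$$
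invert the same homomorphisms. No homotopy theory enters this definition.

**Theorem B** (Algebraic model, §4.5). *The category $\mathcal{GF}_m$ is abelian. If $1\le n\le m<2n$, then $E\mapsto\big(G\mapsto E^0(BG)\big)$ is an equivalence between*

1. *the homotopy category of spectra whose homotopy groups are finite and concentrated in degrees $n,\dots,m$, and*
2. *the category of finitely generated projective objects $P$ of $\mathcal{GF}_m$ with $\mathrm{Hom}\big(P,H^j(-;\mathbb Q/\mathbb Z)\big)=0$ for all $j<n$.*

Every spectrum with finitely many non-zero homotopy groups, all finite, lies in such a range after suspension. The equivalence is only additive, so it does not conflict with the fact that the stable homotopy category is not an algebraic triangulated category [Sc2].

*Finite spectra.* Theorem A also shows that one global homotopy group of a finite spectrum carries all the information that Freyd's hypothesis attributes to the whole graded homotopy module, up to completion.

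**Theorem C** (One homotopy group suffices, §5.2). *Let $X$ and $Y$ be finite spectra, and let $X$ have cells in dimensions $a,\dots,b$. If $n>2b-a$ and $n>\dim Y$, then*
$$[X,Y]\otimes\widehat{\mathbb Z}\longrightarrow \mathrm{Hom}_{\mathcal{GF}}(\underline\pi_nX,\underline\pi_nY)$$
*is an isomorphism.*

The main point is surjectivity. The right hand side involves a single degree and no action of the stable stems, yet every morphism in it comes from a map of completed spectra. Thus, for any one large $n$, we have $\underline\pi_nX\cong\underline\pi_nY$ if and only if $X^\wedge_p\simeq Y^\wedge_p$ for all primes $p$. Moreover, the stable stems are themselves natural transformations:
$$\mathrm{Hom}_{\mathcal{GF}}(\underline\pi_k\mathbb S,\underline\pi_l\mathbb S)\cong\pi_{l-k}(\mathbb S)\otimes\widehat{\mathbb Z}\qquad(k,l\ge1).$$

Theorem C does not extend to arbitrary compact global spectra, even if all degrees are used.

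**Theorem D** (A global ghost, §5.3). *There is a non-zero map of compact global spectra that is zero on $\pi_k^G$ for all integers $k$ and all finite groups $G$.*

None of these results decides Freyd's original hypothesis.

### 1.2. Methods and earlier work

The proof of Theorem A passes through the three stages considered in [CLL1]: global spaces, ultra-commutative monoids, and global spectra.

The unstable input is a variant of the Kan–Thurston theorem [KT] for locally finite groups. As in [KT, BDH], homology is killed by amalgamating with acyclic groups. To return to finite groups we use Serre's notion of goodness [Se1]. We then show that our localization is compatible with transfers, using a device from motivic homotopy theory [BH, §2], [EHKSY]. The last step is the group completion theorem [Seg, MS].

The closest earlier result in spirit is Thomason's theorem [Th] that symmetric monoidal categories model all connective spectra. There the categories are arbitrary, whereas we only use finite groupoids. Constant spectral Mackey functors for a fixed group, the equivariant counterpart of the case $m=0$, have been studied by Pan [Pa].

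## 2. Homological global spectra

In this section we fix our model of global homotopy theory and construct the functor $\rho$.

We identify groupoids with their classifying spaces. A space is *π-finite* if it has finitely many components and finitely many non-trivial homotopy groups, all of them finite. Such a space $Z$ has finite skeleta. Hence $\mathrm{Map}(Z,-)$ commutes with filtered colimits of $k$-truncated spaces for each fixed $k$, and we refer to this as *compactness*. We abbreviate
$$\langle Z\rangle_d:=\tau_{\le d}\Sigma^\infty_+Z,\qquad \langle Z\rangle:=\langle Z\rangle_m .$$

### 2.1. A reminder on global homotopy theory

Let $\mathbb F$ be the $(2,1)$-category of finite groupoids. Let $\mathrm{Span}$ be the semiadditive ∞-category with the same objects whose morphisms from $\mathcal G$ to $\mathcal H$ are the spans $\mathcal G\leftarrow\mathcal K\to\mathcal H$ with faithful left leg. Faithful functors of finite groupoids are the same as finite coverings. We write $\mathrm{Fun}^\times$ for functors preserving finite products.

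**Definition 2.1.1.** The ∞-categories of *global spaces*, *ultra-commutative monoids*, and *global spectra* are
$$\mathrm{Spc}^{\mathrm{gl}}=\mathrm{Fun}^\times(\mathbb F^{\mathrm{op}},\mathrm{Spc}),\quad \mathrm{Mon}^{\mathrm{gl}}=\mathrm{Fun}^\times(\mathrm{Span}^{\mathrm{op}},\mathrm{Spc}),\quad \mathrm{Sp}^{\mathrm{gl}}=\mathrm{Fun}^\times(\mathrm{Span}^{\mathrm{op}},\mathrm{Sp}).$$

By [CLL1, §3] and [Le, Theorems A and B] (see also [CLL2]), these are equivalent to the usual models for the family of finite groups, and $X(BG)$ is the genuine $G$-fixed point spectrum of $X$. Our proofs only use the definition above. The heart of the pointwise t-structure on $\mathrm{Sp}^{\mathrm{gl}}$ is the category $\mathcal{GF}=\mathrm{Fun}^\times(h\mathrm{Span}^{\mathrm{op}},\mathrm{Ab})$ of global functors.

The ∞-category $\mathrm{Spc}^{\mathrm{gl}}$ is generated by $\mathbb F$ under sifted colimits. It is also the presheaf category on connected finite groupoids, so its colimits are universal.

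**Construction 2.1.2.** For a space $Z$, let $RZ$ be the global space $\mathrm{Map}(-,Z)$. The functor $R$ is fully faithful and right adjoint to evaluation at the point. It preserves limits, coproducts, and filtered colimits of $k$-truncated spaces. On $\mathbb F$ it is the Yoneda embedding.

**Construction 2.1.3.** The forgetful functor $\mathrm{fgt}\colon\mathrm{Mon}^{\mathrm{gl}}\to\mathrm{Spc}^{\mathrm{gl}}$ is conservative, preserves sifted colimits, and has a left adjoint $\mathrm{Fr}$. It is therefore monadic, and the monad $\mathbb P^{\mathrm{gl}}=\mathrm{fgt}\circ\mathrm{Fr}$ preserves sifted colimits.

Let $\mathbb PZ=\coprod_n Z^n_{h\Sigma_n}$ be the free commutative monoid on a space $Z$. It classifies finite coverings equipped with a map to $Z$. Hence, naturally in $\mathcal G\in\mathbb F$,
$$\mathbb P^{\mathrm{gl}}R\mathcal G\simeq\mathrm{Map}_{\mathrm{Span}}(-,\mathcal G)\simeq R\,\mathbb P\mathcal G. \tag{2.1}$$

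Ultra-commutative monoids take values in commutative monoids. Pointwise group completion defines a left adjoint $(-)^{\mathrm{gp}}\colon\mathrm{Mon}^{\mathrm{gl}}\to\mathrm{Sp}^{\mathrm{gl}}$ to $\Omega^\infty$, and we set $\Sigma^\infty_+=(\mathrm{Fr}\,-)^{\mathrm{gp}}$. The global spectra $\Sigma^\infty_+RBG$ corepresent evaluation at $BG$, so they are compact generators.

### 2.2. Presheaves on truncated suspension spectra

**Construction 2.2.1.** The assignment
$$\mathcal G\longmapsto\mathrm{Map}_{\mathrm{Span}}(*,\mathcal G)^{\mathrm{gp}}=(\mathbb P\mathcal G)^{\mathrm{gp}}=\Sigma^\infty_+\mathcal G$$
is an additive functor $\mathrm{Span}\to\mathrm{Sp}$ sending left legs to covering transfers. Truncating gives $\langle-\rangle\colon\mathrm{Span}\to\mathcal T_m$. Put $\mathcal P_m=\mathrm{Fun}^\times(\mathcal T_m^{\mathrm{op}},\mathrm{Sp})$, and let $\rho\colon\mathcal P_m\to\mathrm{Sp}^{\mathrm{gl}}$ be precomposition with $\langle-\rangle$. The functor $\rho$ is t-exact and preserves limits and colimits. We denote its left adjoint by $\ell$.

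For a connective $m$-truncated spectrum $E$, let $\nu E\in\mathcal P_m$ be the presheaf $\tau_{\ge0}\mathrm{map}(-,E)$. By compactness, $\nu$ preserves filtered colimits. For $T\in\mathcal T_m$ the object $\nu T$ corepresents evaluation at $T$. Hence, naturally in $\mathcal G\in\mathbb F$,
$$\ell\,\Sigma^\infty_+R\mathcal G\simeq\nu\langle\mathcal G\rangle. \tag{2.2}$$

A map $f$ of spaces is a homology $m$-equivalence if and only if the cofiber of $\Sigma^\infty_+f$ is $(m+1)$-connected. In that case $\langle f\rangle$ is an equivalence.

**Definition 2.2.2.** Let $W_m$ be the set of maps $RB\Gamma\to RB\Gamma'$ induced by those homomorphisms of countable locally finite groups that are homology $m$-equivalences. A global spectrum $X$ is *$m$-homological* if $\mathrm{map}(\Sigma^\infty_+w,X)$ is an equivalence for every $w\in W_m$.

Since $RB\Gamma$ is the colimit of the $RBG$ over the finite subgroups $G\subset\Gamma$, this is the condition from the introduction.

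## 3. Approximating spaces by locally finite groups

In this section we prove the version of the Kan–Thurston theorem that we need. Recall that a map is *acyclic* if all its fibers have the integral homology of a point. Acyclic maps are homology isomorphisms, and they are closed under composition and base change.

### 3.1. Locally π-finite spaces

**Definition 3.1.1.** A space is *locally π-finite* if, for some $k$, it is the colimit of a sequence of $k$-truncated π-finite spaces. A *locally finite groupoid* is a $1$-truncated locally π-finite space.

Equivalently, a locally finite groupoid is a countable disjoint union of spaces $B\Gamma$ with $\Gamma$ countable and locally finite.

**Lemma 3.1.2.**

1. *Each of the countably many components of a $k$-truncated locally π-finite space is the colimit of a sequence of pointed, connected, $k$-truncated π-finite spaces.*
2. *Pullbacks of locally π-finite spaces are locally π-finite.*
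3. *If $V$ is a locally finite groupoid, then so is $\mathbb PV$. There are equivalences $\mathbb P^{\mathrm{gl}}RV\simeq R\mathbb PV$ and $\ell\,\Sigma^\infty_+RV\simeq\nu\langle V\rangle$, natural in $V$.*

*Proof.* For (1), apply $\tau_{\le k}$ to a defining sequence, choose a point at some stage, and pass to the components of its images.

For (2), compactness allows us to reindex so that a given cospan is the colimit of a sequence of cospans of π-finite spaces. Filtered colimits commute with pullbacks.

For (3), the first claim holds because wreath products $\Gamma\wr\Sigma_n$ of locally finite groups are locally finite. By compactness, $\mathrm{Ind}(\mathbb F)$ is a full subcategory of $1$-truncated spaces. All four functors preserve filtered colimits on it, so (2.1) and (2.2) extend. ∎

### 3.2. Two lemmas on finite groups

**Lemma 3.2.1.** *Let $H$ be a finite group and $d\ge0$. There is an injection $\iota\colon H\to A$ into a finite group with the following property. For every map of spaces $\phi\colon BH\to Y$, the two maps*
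$$(\phi,B\iota),\ (\phi,*)\colon BH\to Y\times BA$$
*become homotopic after applying $\langle-\rangle_d$. In particular they agree on $H_i$ for $i\le d$, and $B\iota$ is zero on $H_i$ for $1\le i\le d$.*

*Proof.* Quillen [Qu, Theorem 6] proved that $H_i(GL_N(\mathbb F_{p^r});\mathbb F_p)=0$ for $0<i<r(p-1)$ and all $N$. Choose a sequence of primes $p_1,p_2,\dots$ containing every prime infinitely often. Put $A_0=H$, and embed $A_{j-1}$ by its regular representation in $A_j=GL_{|A_{j-1}|}(\mathbb F_{p_j^j})$.

The union $A_\infty$ has trivial reduced homology over every $\mathbb F_p$ and over $\mathbb Q$. So $\langle BA_\infty\rangle_d\simeq\langle *\rangle_d$, and the inclusion and the trivial homomorphism induce homotopic maps $\langle BH\rangle_d\to\langle BA_\infty\rangle_d$. By compactness the same holds for some $A=A_j$.

The two maps in the statement factor stably as
$$\Sigma^\infty_+BH\xrightarrow{(\phi,\mathrm{id})}\Sigma^\infty_+Y\otimes\Sigma^\infty_+BH\longrightarrow\Sigma^\infty_+Y\otimes\Sigma^\infty_+BA,$$
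where the second arrow is induced by $\iota$ or by the trivial homomorphism. The claim follows because $\tau_{\le d}(S\otimes T)\simeq\tau_{\le d}(S\otimes\tau_{\le d}T)$ for connective spectra $S,T$. ∎

**Lemma 3.2.2.** *Let $\Pi$ be a finitely generated virtually free group and $Z$ a π-finite space. Every map $B\Pi\to Z$ factors through $B(\Pi/N)$ for some normal subgroup $N$ of finite index.*

*Proof.* Let $M$ be a finite $\Pi$-module. Let $N$ range over the free normal subgroups of finite index that act trivially on $M$. For $q>0$, the group $H^q(N;M)$ restricts to zero on a smaller such subgroup. The Hochschild–Serre spectral sequences therefore give
$$\mathrm{colim}_N\,H^*(\Pi/N;M)\cong H^*(\Pi;M).$$
In Serre's terminology [Se1, I.2.6], $\Pi$ is good.

We may assume that $Z$ is connected, and we climb its Postnikov tower. The map to $\tau_{\le1}Z$ factors as required. Suppose that the map to $\tau_{\le k-1}Z$ factors through $B(\Pi/N)$, where $k\ge2$.

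The obstruction to lifting $B(\Pi/N)\to\tau_{\le k-1}Z$ to $\tau_{\le k}Z$ lies in $H^{k+1}(\Pi/N;\pi_kZ)$. It vanishes on $\Pi$, hence vanishes after shrinking $N$. On $B\Pi$, a chosen lift differs from the given one by a class in $H^k(\Pi;\pi_kZ)$. After shrinking $N$ again, this class comes from $\Pi/N$, and we use it to correct the lift. ∎

### 3.3. Acyclic covers

**Theorem 3.3.1.** *Every locally π-finite space $Z$ admits an acyclic map $V\to Z$ from a locally finite groupoid.*

*Proof.* Let $Z$ be $k$-truncated. We induct on $k$, the case $k\le1$ being trivial. So let $k\geq 2$.

**Claim.** *Let $Z'$ be a pointed, connected, $k$-truncated π-finite space. Let $G$ be a finite group, $f\colon BG\to Z'$ a pointed map with fiber $F$, and $d\ge0$. Then $f$ factors as $BG\to BG'\to Z'$ with $G'$ finite, such that the fiber $F'$ of the second map is connected and $F\to F'$ is zero on $H_i$ for $1\le i\le d$.*

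First extend $f$ to a $\pi_1$-surjective map from $BG\vee S^1\vee\dots\vee S^1$, and apply Lemma 3.2.2. This reduces us to the case where $f$ is $\pi_1$-surjective. Then $F$ is connected, π-finite, and $(k-1)$-truncated.

By the induction hypothesis there is an acyclic map $B\Gamma\to F$ with $\Gamma$ locally finite. The homology groups of $F$ are finitely generated. So some finite subgroup $H\subset\Gamma$ gives a pointed map $\phi\colon BH\to F$ that is surjective on $H_i$ for $i\le d$. Let $\alpha\colon H\to G$ be the induced homomorphism, and choose $\iota\colon H\to A$ as in Lemma 3.2.1. Form the homotopy pushout
$$P=B(G\times A)\cup_{BH}BA$$
along the injections $(\alpha,\iota)$ and $\iota$. It is the classifying space of an amalgam of finite groups, which is finitely generated and virtually free [Se2, II.2.6].

The map $\phi$ provides a nullhomotopy of $f\circ B\alpha$. Together with $f\circ\mathrm{pr}$ on $B(G\times A)$ and the constant map on $BA$, this defines $P\to Z'$. Let $F_P$ be its fiber. By construction there is a commutative square
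$$\begin{array}{ccc} BH&\xrightarrow{\ (\phi,B\iota)\ }&F\times BA\\ {\scriptstyle B\iota}\big\downarrow&&\big\downarrow\\ BA&\longrightarrow&F_P.\end{array}$$

Let $1\le i\le d$. The left map is zero on $H_i$, and the top map agrees on $H_i$ with $(\phi,*)$. Since $\phi$ is surjective on $H_i$, the map $F=F\times *\to F_P$ is zero on $H_i$.

Finally, Lemma 3.2.2 factors $P\to Z'$ through some $BG'$ with $G'$ finite. The composite $BG\to B(G\times A)\to P\to BG'$ proves the claim.

For the theorem we may treat each component of $Z$ separately. Write it as the colimit of $Z_0\to Z_1\to\cdots$ as in Lemma 3.1.2(1), and put $G_0=1$. Given $BG_j\to Z_j$, apply the claim to $BG_j\to Z_{j+1}$ with $d=j$ to obtain $BG_{j+1}\to Z_{j+1}$.

The fibers $F_j$ of $BG_j\to Z_j$ are connected for $j\geq1$, and $F_j\to F_{j+1}$ is zero on $H_i$ for $1\le i\le j$. Hence $\mathrm{colim}_j BG_j\to Z$ has acyclic fiber $\mathrm{colim}_j F_j$. ∎

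## 4. The universal property of homology invariance

In this section we prove Theorems A and B. We study the localization at $W_m$ first for global spaces, then for ultra-commutative monoids, and finally for global spectra.

A map of global spaces is a *local equivalence* if it lies in the strongly saturated class generated by $W_m$ [HTT, §5.5.4]. This is the smallest class containing $W_m$ that is closed under 2-out-of-3, cobase change, and colimits of arrows.

A map of global spectra is a *local equivalence* if mapping it into any $m$-homological global spectrum gives an equivalence. These maps are closed under colimits and shifts, and $\Sigma^\infty_+$ preserves local equivalences.

### 4.1. Local equivalences of global spaces

**Proposition 4.1.1.** *If $f\colon Z\to Z'$ is a homology $m$-equivalence of locally π-finite spaces, then $Rf$ is a local equivalence.*

*Proof.* Let both spaces be $k$-truncated. We induct on $k$. For $k=1$, the map $f$ is bijective on components, so $Rf$ is a coproduct of maps in $W_m$.

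Let $k\ge2$. First consider an acyclic map $q\colon V\to Y$ from a locally finite groupoid to a $k$-truncated locally π-finite space. Write $RY$ as a colimit of representables $RBG$. Colimits are universal and $R$ preserves pullbacks, so $Rq$ is the colimit of the maps
$$R(V\times_YBG)\longrightarrow RBG .$$
The space $V\times_YBG$ is acyclic over $BG$, and it is locally π-finite by Lemma 3.1.2(2). It is $(k-1)$-truncated, since its fibers over $V\times BG$ are path spaces of $Y$. By induction, $Rq$ is a local equivalence.

Now use Theorem 3.3.1 twice to choose acyclic maps $V'\to Z'$ and $V\to Z\times_{Z'}V'$ from locally finite groupoids. In the square
$$\begin{array}{ccc}V&\longrightarrow&V'\\ \big\downarrow&&\big\downarrow\\ Z&\xrightarrow{\ f\ }&Z'\end{array}$$
both vertical maps are acyclic, so the top map is a homology $m$-equivalence. We have shown that $R$ sends these three maps to local equivalences. The claim follows by 2-out-of-3. ∎

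**Lemma 4.1.2.** *If $f$ is a local equivalence of global spaces, then so are $\mathbb P^{\mathrm{gl}}f$ and $A\times f$ for every global space $A$.*

*Proof.* Products of global spaces preserve colimits in each variable. For $A\times f$ we may therefore assume $f\in W_m$ and $A=RBG$. Then $A\times f\in W_m$ by the Künneth theorem.

Let $S$ be the class of maps $f$ such that $\mathbb P^{\mathrm{gl}}(f\sqcup\mathrm{id}_A)$ is a local equivalence for every $A$. It contains the equivalences and satisfies 2-out-of-3. It is closed under sifted colimits, because $\mathbb P^{\mathrm{gl}}$ and $-\sqcup A$ preserve them. It is closed under finite coproducts, because $f\sqcup g=(f\sqcup\mathrm{id})\circ(\mathrm{id}\sqcup g)$.

Hence $S$ is closed under all colimits of arrows. This includes cobase changes, which are pushouts of a given arrow with identity arrows. So $S$ is strongly saturated, and it remains to show $W_m\subset S$.

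Let $f\in W_m$. By passing to sifted colimits we may assume that $A$ lies in $\mathbb F$. Then $f\sqcup\mathrm{id}_A=Rg$ for a homology $m$-equivalence $g\colon V\to V'$ of locally finite groupoids, and $\mathbb P^{\mathrm{gl}}Rg\simeq R\mathbb Pg$ by Lemma 3.1.2(3). We have
$$\Sigma^\infty_+\mathbb PV=\bigoplus_n(\Sigma^\infty_+V)^{\otimes n}_{h\Sigma_n}.$$
Maps of connective spectra with $(m+1)$-connected cofiber are closed under tensor products, homotopy orbits, and sums. Thus $\mathbb Pg$ is a homology $m$-equivalence, and Proposition 4.1.1 applies. ∎

### 4.2. Compatibility with transfers

**Proposition 4.2.1.** *Let $\phi$ be a map of ultra-commutative monoids such that $\mathrm{fgt}\,\phi$ is a local equivalence. Then $\phi^{\mathrm{gp}}$ is a local equivalence of global spectra.*

*Proof.* By monadicity [HA, §4.7.3], $\phi$ is the geometric realization of the maps $\mathrm{Fr}\,(\mathbb P^{\mathrm{gl}})^n\,\mathrm{fgt}\,\phi$. So $\phi^{\mathrm{gp}}$ is the realization of the maps $\Sigma^\infty_+(\mathbb P^{\mathrm{gl}})^n\,\mathrm{fgt}\,\phi$. Each of these is a local equivalence by Lemma 4.1.2. ∎

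### 4.3. Group completion

We use the group completion theorem [Seg, MS] in the following form. For a finite group $G$, the telescope of $\mathbb PBG$ under addition of the base point of $BG$ is $\mathbb Z\times B(G\wr\Sigma_\infty)$. Its canonical map to $\Omega^\infty\Sigma^\infty_+BG$ is a homology isomorphism.

**Proposition 4.3.1.** *For every finite group $G$, the unit*
$$\eta\colon\Sigma^\infty_+RBG\longrightarrow\rho\,\ell\,\Sigma^\infty_+RBG\simeq\rho\,\nu\langle BG\rangle$$
*is a local equivalence.*

*Proof.* Both sides are connective, so $\eta=(\Omega^\infty\eta)^{\mathrm{gp}}$. By Proposition 4.2.1 it suffices to show that $\Omega^\infty\eta$ is a local equivalence of underlying global spaces.

Consider the following commutative monoids in global spaces: $M=R\,\mathbb PBG$, its pointwise group completion $M^+$, and $M'=R\,\Omega^\infty\langle BG\rangle$. By (2.1), the map in question is a monoid map $M^+\to M'$.

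As $R$ is fully faithful, the composite $M\to M^+\to M'$ is $R$ applied to its value at the point. By Construction 2.2.1 this value is
$$\mathbb PBG\longrightarrow\Omega^\infty\Sigma^\infty_+BG\longrightarrow\Omega^\infty\langle BG\rangle .$$

Let $y\in M(*)$ be the base point of $BG\subset\mathbb PBG$. For an $M$-module $A$, let $A[y^{-1}]$ be the telescope of the action of $y$. Since $M'$ is grouplike, $M\to M'$ factors into $M$-module maps
$$M\longrightarrow M[y^{-1}]\xrightarrow{\ c\ }M'. \tag{4.1}$$
Here $c$ is obtained by applying $R$ to
$$\mathbb Z\times B(G\wr\Sigma_\infty)\longrightarrow\Omega^\infty\Sigma^\infty_+BG\longrightarrow\Omega^\infty\langle BG\rangle .$$
The first map is a homology isomorphism and the second is $(m+1)$-connected. The outer two spaces are locally π-finite. So $c$ is a local equivalence by Proposition 4.1.1.

The functor $M^+\otimes_M-$ is computed by the bar construction $|M^+\times M^\bullet\times-|$. It therefore preserves local equivalences, by Lemma 4.1.2. Applying it to (4.1) gives
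$$M^+\longrightarrow M^+[y^{-1}]\longrightarrow M^+\otimes_MM'.$$
The first map is an equivalence and the second is a local equivalence.

The last term is a pushout of commutative monoids. It is grouplike because $M^+$ and $M'$ are. Hence it agrees with its group completion $M^+\otimes_{M^+}M'\simeq M'$. Under this identification the composite is the given map $M^+\to M'$. ∎

### 4.4. Proof of Theorem A

*The functor $\rho$ takes $m$-homological values.* By Lemma 3.1.2(3) we have $\ell\,\Sigma^\infty_+RB\Gamma\simeq\nu\langle B\Gamma\rangle$. Thus $\ell$ inverts $\Sigma^\infty_+W_m$, and the claim follows by adjunction.

*The functor $\rho$ is conservative.* Let $Z$ be π-finite. By Theorem 3.3.1, $\langle Z\rangle$ is the colimit of a sequence $\langle\mathcal G_j\rangle$ with $\mathcal G_j\in\mathbb F$. By compactness it is a retract of some $\langle\mathcal G_j\rangle$. So an object of $\mathcal P_m$ that vanishes on finite groupoids is zero.

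*The unit and counit.* The functor $\rho\ell$ is exact and preserves colimits. Hence the global spectra $X$ for which $X\to\rho\ell X$ is a local equivalence are closed under colimits and shifts. They include the generators by Proposition 4.3.1, so they include all global spectra.

If $X$ is $m$-homological, its unit is thus a local equivalence between $m$-homological objects, and hence an equivalence. This identifies the essential image of $\rho$.

Now apply this to $X=\rho N$. By the triangle identity, $\rho$ sends the counit $\ell\rho N\to N$ to an equivalence. As $\rho$ is conservative, the counit is an equivalence. Therefore $\rho$ is fully faithful. ∎

### 4.5. Proof of Theorem B

**Corollary 4.5.1.** *Restriction along $\langle-\rangle$ is an equivalence $\mathrm{Fun}^\times(h\mathcal T_m^{\mathrm{op}},\mathrm{Ab})\simeq\mathcal{GF}_m$.*

*Proof.* Since $\rho$ is t-exact and conservative, an object of $\mathcal P_m$ lies in the heart if and only if its image does. Let $N$ be a global functor, viewed as a global spectrum. The only possibly non-zero homotopy groups of $\mathrm{map}(\Sigma^\infty_+RB\Gamma,N)$ are $\lim N(G)$ in degree $0$ and $\lim^1N(G)$ in degree $-1$. So $N$ is $m$-homological precisely when it lies in $\mathcal{GF}_m$. Now apply Theorem A. ∎

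*Proof of Theorem B.* By the corollary, $\mathcal{GF}_m$ is abelian, and its finitely generated projective objects form the idempotent completion of $h\mathcal T_m$. Idempotents split in the stable homotopy category. So this completion is the homotopy category of those spectra $E$ that are retracts of objects of $\mathcal T_m$. The projective corresponding to $E$ is
$$P_E(G)=[\langle BG\rangle,E]=E^0(BG).$$

Any such $E$ is connective and $m$-truncated, with finite homotopy groups in positive degrees. For $j\le m$, the Yoneda lemma gives
$$\mathrm{Hom}\big(P_E,H^j(-;\mathbb Q/\mathbb Z)\big)\cong H^j(E;\mathbb Q/\mathbb Z).$$
These groups vanish for all $j<n$ if and only if $E$ is $(n-1)$-connected.

Conversely, let $E$ have finite homotopy groups concentrated in degrees $n,\dots,m$. Then $\Omega^\infty E$ is π-finite. Since $m<2n$, the counit $\tau_{\le m}\Sigma^\infty\Omega^\infty E\to E$ is an equivalence by the Freudenthal theorem. So $E$ is a retract of $\langle\Omega^\infty E\rangle$. ∎

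**Example 4.5.2.** For $0\le k<n$, the morphisms of global functors $H^n(-;\mathbb F_p)\to H^{n+k}(-;\mathbb F_p)$ form the degree $k$ part of the Steenrod algebra.

**Remark 4.5.3.** For $E$ as in Theorem B, the global spectrum $\rho\nu E$ is the connective cover of the Borel theory $G\mapsto\mathrm{map}(\Sigma^\infty_+BG,E)$. By Theorem A, the functor $E\mapsto\rho\nu E$ is fully faithful even on the level of ∞-categories.

## 5. Equivariant homotopy groups of finite spectra

In this section we prove Theorems C and D. For a spectrum $X$ and a space $Z$ we write $X_n(Z)=\pi_n(X\otimes\Sigma^\infty_+Z)$.

### 5.1. A reminder on the tom Dieck splitting

The global sphere $\mathbb S=\Sigma^\infty_+R*$ sends $\mathcal G$ to the group completion of the monoid of finite coverings of $\mathcal G$. This monoid is free on the groupoid $O(\mathcal G)$ of coverings with connected total space. We have
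$$O(BG)=\coprod_{(H)}BW_GH,$$
where $H$ runs over conjugacy classes of subgroups and $W_GH=N_GH/H$. The global functor $\underline\pi_nX=\underline\pi_n(X\otimes\mathbb S)$ is therefore given by
$$\pi_n^G(X)=\bigoplus_{(H)}X_n(BW_GH).$$
The transfer $\mathrm{tr}_i$ along an injection $i$ is induced by composing coverings. It maps the summand of $H$ to the summand of $i(H)$.

We call the summand $X_n(BG)$ indexed by $H=1$ the *free part*. It comes from the coverings with discrete total space, which form the monoid $\mathrm{Map}_{\mathrm{Span}}(*,BG)$. Consequently, on free parts $\mathrm{tr}_i$ is the map $i_*$, and restriction along $i$ is the covering transfer.

By Construction 2.2.1, the groups $X_n(\mathcal G)$ form a *covariant* functor on $h\mathrm{Span}$, which we denote by $M_X$. Its functoriality for non-injective homomorphisms is not part of the structure of $\underline\pi_nX$.

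**Lemma 5.1.1.** *The global functor $\underline\pi_nX$ is generated by the free parts.*

*Proof.* Restriction along $N_GH\to W_GH$, followed by transfer to $G$, sends the free $W_GH$-orbit to $G/H$. It induces an isomorphism on automorphism groups. So it maps the free part at $W_GH$ isomorphically onto the summand of $H$. ∎

### 5.2. Proof of Theorem C

**Proposition 5.2.1.** *Let $X,Y$ be finite spectra. Every morphism $\theta\colon\underline\pi_nX\to\underline\pi_nY$ of global functors preserves free parts, and it restricts to a natural transformation $M_X\to M_Y$ of functors on $h\mathrm{Span}$.*

*Proof.* Choose $d$ so large that $X_n(Z)$ and $Y_n(Z)$ only depend on $\langle Z\rangle_d$. Let $\alpha\colon G\to K$ be a homomorphism, and choose $\iota\colon G\to A$ as in Lemma 3.2.1. Consider the injections
$$i=(\mathrm{id},1)\colon K\to K\times A,\qquad j=(\alpha,\iota)\colon G\to K\times A .$$
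By that lemma,
$$j_*=i_*\alpha_*\quad\text{on }X_n(BG)\text{ and on }Y_n(BG). \tag{5.1}$$

First take $\alpha=\mathrm{id}_G$, and let $x\in X_n(BG)$. Then $\mathrm{tr}_ix=\mathrm{tr}_jx$ by (5.1), and hence $\mathrm{tr}_i\,\theta x=\mathrm{tr}_j\,\theta x$.

Let $1\ne H\subset G$, and compare the components of both sides at the subgroup $H\times1$. On the right this component is zero, since $j(G)$ meets the normal subgroup $G\times1$ trivially. On the left it is the image of the $H$-component of $\theta x$ under
$$Y_n(BW_GH)\longrightarrow Y_n\big(B(W_GH\times A)\big),$$
which is split injective. So the $H$-component of $\theta x$ vanishes, and $\theta$ preserves free parts.

It follows that $\theta\colon M_X\to M_Y$ commutes with covering transfers and with the maps induced by injections. For arbitrary $\alpha$, equation (5.1) now gives
$$i_*\,\theta\,\alpha_*=\theta\, i_*\alpha_*=\theta\, j_*=j_*\,\theta=i_*\,\alpha_*\,\theta .$$
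Since $i_*$ is injective, $\theta$ commutes with $\alpha_*$. These morphisms generate $h\mathrm{Span}$ under sums and composition. ∎

**Proposition 5.2.2.** *Under the hypotheses of Theorem C, the map $[X,Y]\otimes\widehat{\mathbb Z}\to\mathrm{Nat}(M_X,M_Y)$ is bijective.*

*Proof.* Choose $m$ so large that $\pi_n(X\otimes T)$ and $\pi_n(Y\otimes T)$ only depend on $\tau_{\le m}T$, for connective $T$. Then $M_X$ is the restriction of the functor $\overline M_X(T)=\pi_n(X\otimes T)$ on $h\mathcal T_m$, and likewise for $Y$.

The objects of $\mathcal T_m$ have finite homotopy groups in positive degrees, and $n$ exceeds the dimensions of $X$ and $Y$. So both functors take finite values. Applying Corollary 4.5.1 to their Pontryagin duals gives
$$\mathrm{Nat}(M_X,M_Y)\cong\mathrm{Nat}(\overline M_X,\overline M_Y).$$
We extend these functors to retracts of objects of $\mathcal T_m$ by the same formulas.

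Let $W=\Sigma^nDX$, where $DX$ is the Spanier–Whitehead dual, so that $\overline M_X=[W,-]$. For $e\ge1$ let $W/e=W\otimes\mathbb S/e$. These spectra form a tower under $W$ as $e$ runs through the factorials. For $T\in\mathcal T_m$ there are exact sequences
$$0\to[\Sigma W,T]/e\to[W/e,T]\to[W,T][e]\to0,$$
where $[e]$ denotes $e$-torsion. Both $[\Sigma W,T]$ and $[W,T]$ are finite. In the colimit the left term becomes $[\Sigma W,T]\otimes\mathbb Q/\mathbb Z=0$, and the right term becomes $[W,T]$. Thus
$$\overline M_X\cong\mathrm{colim}_e\,[T_e,-],\qquad T_e:=\tau_{\le m}(W/e).$$

The cells of $W/e$ lie in dimensions $n-b,\dots,n-a+1$. The hypothesis $n>2b-a$ gives $n-b\ge1$ and $n-a+1\le2(n-b)$. By the Freudenthal theorem, $W/e\simeq\Sigma^\infty K$ for a pointed space $K$. By adjunction, the truncation map then factors as
$$\Sigma^\infty K\longrightarrow\Sigma^\infty\Omega^\infty T_e\longrightarrow T_e .$$
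Hence $T_e$ is a retract of $\langle\Omega^\infty T_e\rangle$. The latter lies in $\mathcal T_m$, because $T_e$ is truncated with finite homotopy groups. The Yoneda lemma now yields
$$\mathrm{Nat}(\overline M_X,\overline M_Y)\cong\lim_e\overline M_Y(T_e)\cong\lim_e\pi_0(Y\otimes DX\otimes\mathbb S/e)\cong[X,Y]\otimes\widehat{\mathbb Z}.$$
The last step uses that $Y\otimes DX$ has finitely generated homotopy groups. This isomorphism is $\widehat{\mathbb Z}$-linear, and it sends the transformation induced by a map $f$ to $f\otimes1$. ∎

*Proof of Theorem C.* The groups $\pi_n^G(Y)$ are finite, so the map in the theorem is defined. Consider
$$[X,Y]\otimes\widehat{\mathbb Z}\longrightarrow\mathrm{Hom}_{\mathcal{GF}}(\underline\pi_nX,\underline\pi_nY)\longrightarrow\mathrm{Nat}(M_X,M_Y),$$
where the second map is provided by Proposition 5.2.1. The composite is bijective by Proposition 5.2.2, and the second map is injective by Lemma 5.1.1. So both maps are bijective. ∎

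The two consequences stated in the introduction follow. For the first, use $[X,Y]\otimes\widehat{\mathbb Z}=\prod_p[X^\wedge_p,Y^\wedge_p]$. For the second, take $X=S^0$, $Y=S^{k-l}$, and $n=k$.

### 5.3. Proof of Theorem D

Let $t\colon\Sigma^\infty_+RBC_2\to\mathbb S$ be the map represented by the span $BC_2\leftarrow *\to *$. At $\mathcal G$, it is induced by the functor that sends a finite covering $\mathcal K\to\mathcal G$ with a double covering $\widetilde{\mathcal K}\to\mathcal K$ to the covering $\widetilde{\mathcal K}\to\mathcal G$.

Let $u\colon\mathbb S\to C$ be the cofiber of $t$. At the trivial group, $t$ is the transfer $\Sigma^\infty_+BC_2\to S^0$, which has degree $2$ on $\pi_0$. Hence $[\mathbb S,C]\cong\mathbb Z/2$, generated by $u$. In particular $2u=0$.

**Lemma 5.3.1.** *The map $u$ is zero on $\underline\pi_k$ for every $k>0$.*

*Proof.* By Lemma 5.1.1 it suffices to treat the free part $\pi_k(\Sigma^\infty_+BG)$. The map to it from the free part of a Sylow $2$-subgroup has cokernel of odd order. As $2u=0$, we may assume that $G$ is a $2$-group.

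For $G=1$ we use the Kahn–Priddy theorem [KP]. It states that the transfer $\Sigma^\infty_+BC_2\to S^0$ is surjective on $2$-primary homotopy groups in positive degrees.

If $G\ne1$, choose a central element $z$ of order $2$. The double covering of $G$-sets $G\to G/\langle z\rangle$ is equivariant for right translations. So the inclusion $BG\to O(BG)$ lifts along the functor inducing $t$. Hence the free part lies in the image of $t$. ∎

*Proof of Theorem D.* Let $C\eta=S^0\cup_\eta e^2$ be the cofiber of the Hopf map. Consider the map of compact global spectra
$$f\colon C\eta\otimes\mathbb S\xrightarrow{\ \text{collapse}\ }\Sigma^2\mathbb S\xrightarrow{\ \Sigma^2u\ }\Sigma^2C .$$
At the trivial group it is non-zero on $H_2(-;\mathbb F_2)$, so $f\neq0$.

It vanishes on $\underline\pi_k$ for $k<2$ because $\mathbb S$ is connective, and for $k>2$ by Lemma 5.3.1. For $k=2$, the image of the collapse map is the kernel of $\eta\colon\pi_0^G\mathbb S\to\pi_1^G\mathbb S$. By the splitting in §5.1 this kernel is $2\cdot\pi_0^G\mathbb S$, which $u$ annihilates. ∎
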